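# A nonlinear Kalman condition for the null controllability of odd reaction–diffusion systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a nonlinear cascade of any number of reaction–diffusion equations, driven by one localized control, is small-time locally null controllable if and only if all its coupling exponents are odd. Pure power chains with odd exponents are globally null controllable, with an explicit cost. This extends the two-equation theorem of Le Balc'h and Takahashi and proves a conjecture of Coron and Guilleron. These results follow from a nonlinear Kalman rank condition that requires no cascade structure. For odd analytic nonlinearities, the condition is necessary and sufficient under a linear-algebraic hypothesis that holds, for example, for scalar diffusion and for purely nonlinear coupling.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be a bounded connected open set of class $C^2$, and let $\omega\subset\Omega$ be nonempty and open. Let $D=\operatorname{diag}(d_1,\dots,d_n)$ with $d_i>0$, let $f\in C^\infty(\mathbb R^n;\mathbb R^n)$ with $f(0)=0$, and let $U_0$ be a subspace of $\mathbb R^n$. We study
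$$
\partial_ty-D\Delta y=f(y)+h1_\omega,\qquad y|_{\partial\Omega}=0,\qquad y(0)=y^0,\qquad h(t,x)\in U_0. \tag{1}
$$
Data and controls are bounded, and solutions are bounded mild (equivalently, bounded weak) solutions. We give $\mathbb R^n$ the maximum norm and write $\|\cdot\|$ for the $L^\infty$ norm.

System (1) is *small-time locally null controllable* (STLNC) if, for all $T,R>0$, every sufficiently small $y^0\in L^\infty(\Omega)^n$ can be steered to $y(T)=0$ with $\|y\|,\|h\|\le R$.

### 1.1. Previous results

For linear $f$, Ammar-Khodja, Benabdallah, Dupaix and González-Burgos [1] characterized null controllability by a Kalman condition at each Dirichlet eigenvalue. Linear cascades with variable coefficients are treated in [8].

For odd couplings with an uncontrollable linearization, the best results known to me are the following.

* **Two equations.** Coron, Guerrero and Rosier [6] proved local null controllability for arbitrary $f_1$ and $f_2=y_1^3+cy_2$; see also [5]. Le Balc'h [9] proved global null controllability for $f=(0,y_1^{2k+1})$ and a local result for couplings $g_1(y_1)g_2(y_2)$. Le Balc'h and Takahashi [10] proved local null controllability in any time for
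$$f=(a_{11}y_1^{N_1},\ a_{21}y_1^{N_2}+a_{22}y_2^{N_3}),\qquad a_{21}\ne0,\quad N_2\text{ odd}.$$
* **Three equations.** Coron and Guilleron [7] proved global null controllability for $D=I$ and $f=(0,y_1^3,y_2^3)$. They conjectured [7, Remark 4] that the two cubes can be replaced by arbitrary odd powers.

### 1.2. New results

Given positive integers $w_1,\dots,w_n$, put
$$\Lambda_\rho=\operatorname{diag}(\rho^{w_1},\dots,\rho^{w_n}),\qquad [y]=\max_i\|y_i\|^{1/w_i}.$$

**Theorem A (cascades).** *Let $U_0=\mathbb Re_1$ and let $f_1$ be arbitrary. For $2\le i\le n$, assume that $f_i$ depends only on $y_{i-1},\dots,y_n$ and that*
$$f_i(se_{i-1})=a_is^{N_i}+O(s^{N_i+1}),\qquad a_i\ne0,\quad N_i\ge1 .$$
*Then (1) is STLNC if and only if $N_2,\dots,N_n$ are all odd.*

*In that case, put $w_1=1$ and $w_i=N_2\cdots N_i$. There is $C>0$ such that, for $0<T\le1$, every $y^0$ with $[y^0]\le e^{-C/T}$ can be steered to zero at time $T$ with*
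$$\|h\|\le e^{C/T}[y^0].$$
*For $f=(0,a_2y_1^{N_2},\dots,a_ny_{n-1}^{N_n})$, this holds for every $y^0\in L^\infty(\Omega)^n$.*

The case $n=2$ contains the main theorem of [10]. The last assertion with $n=3$ is the conjecture of [7].

To state the general criterion, write the Taylor series of $f$ at $0$ as $Ay+\sum_{j\ge2}Q_j(y)$, with $Q_j$ homogeneous of degree $j$. For a subspace $U\subset\mathbb R^n$, let $\langle U\rangle$ be the smallest subspace containing $U$ and invariant under both $A$ and $D$. Let
$$\mathcal K_\lambda(U)=\sum_{j=0}^{n-1}(A-\lambda D)^jU\subset\langle U\rangle .$$

Define $U_0\subset U_1\subset\cdots$ as follows. If $Q_m(\langle U_i\rangle)\not\subset U_i$ for some $m\ge2$, take the least such $m$ and put
$$U_{i+1}=U_i+\operatorname{span}Q_m(\langle U_i\rangle).$$
The process stops at a subspace $U_r=:U_*$. This is the smallest subspace containing $U_0$ such that $Q_j(\langle U_*\rangle)\subset U_*$ for all $j\ge2$. The **nonlinear Kalman condition** is
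$$
\mathcal K_{\lambda_l}(U_*)=\mathbb R^n\quad\text{for every Dirichlet eigenvalue }\lambda_l\text{ of }-\Delta. \tag{K}
$$
For linear $f$, it is the condition of [1]. For scalar $D$ and analytic $f$, it says that no proper subspace containing $U_0$ is invariant under $f$ near $0$.

Call a subspace $U$ *regular* if $\mathcal K_\lambda(U)=\langle U\rangle$ for at least one real $\lambda$. Call the system *regular* if $U_0,\dots,U_{r-1}$ are regular. We check in Section 6 that the system is regular in each of these cases:

* **(R1)** $AD=DA$. This includes scalar $D$ with arbitrary $f$, and arbitrary $D$ with $f'(0)=0$.
* **(R2)** $DU_0\subset U_0$ and $\operatorname{codim}U_0\le2$. This includes all systems of three equations with a control in the first one.

**Theorem B (nonlinear Kalman condition).**

1. *If $f$ is analytic near $0$ and (1) is STLNC, then (K) holds.*
2. *Suppose that $f(-y)=-f(y)$, that the system is regular, and that (K) holds. Then (1) is STLNC. More precisely, there are $C,\eta>0$ such that, for $0<T\le1$, every $y^0$ with $\|y^0\|\le e^{-C/T}$ can be steered to zero at time $T$ with $\|y\|,\|h\|\le\|y^0\|^\eta$.*

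Thus a regular odd analytic system is STLNC if and only if (K) holds. Regularity cannot be omitted: Section 6 gives a counterexample with four equations. The next theorem shows that only a principal part of $f$ needs to be odd.

**Theorem C (odd principal part).** *Suppose that $\Lambda_\rho U_0=U_0$ for all $\rho>0$, and that*
$$\sup_{|y|\le1}|\Lambda_\rho^{-1}f(\Lambda_\rho y)-P(y)|=O(\rho)\qquad(\rho\to0^+), \tag{2}$$
*where $P$ is an odd polynomial map. Suppose that the system with nonlinearity $P$ is regular and satisfies (K). Then there is $C>0$ such that, for $0<T\le1$, every $y^0$ with $[y^0]\le e^{-C/T}$ can be steered to zero at time $T$ with*
$$[y],\,[h]\le e^{C/T}[y^0].$$
*If $f=P$, no smallness of $y^0$ is needed.*

Here are two examples with $U_0=\mathbb Re_1$ that are not cascades. The system with $f=(0,y_1^3,y_1^5,\dots,y_1^{2n-1})$ is globally null controllable in any time, for every $D$. The system with $f=(0,y_1^3,y_1^3)$ has this property if and only if $d_2\neq d_3$.

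### 1.3. Method and credit

Section 2 shows that every Lie bracket, evaluated at $0$, is a direction in which the system can move in short time. This adapts Brunovský's symmetry argument for odd ODEs [4] to formal power series; see also Sussmann [14] for the use of symmetries and dilations.

Section 3 contains the main new idea. The curvature of the formal orbit of $0$ satisfies a homological equation, as in normal form theory. Testing this equation at high spatial frequencies and using the positivity of $D$ shows that the curvature vanishes. This reduces the Lie rank condition to linear algebra.

Section 4 uses the resulting motions to cancel low frequencies, and then iterates in time. It combines the Lebeau–Robbiano method [11], impulse controls as in [13], and the tangent vector method for ODEs, for which see [12].

We use the following two published results.

**Spectral inequality** (originating in [11]; see [2] for a class of domains containing all $C^2$ domains). Let $H_\mu$ be the span of the Dirichlet eigenfunctions with $\lambda_l\le\mu^2$. For every ball $\omega_0\subset\Omega$ there is $C$ such that
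$$\|\psi\|_{L^2(\Omega)}\le e^{C\mu}\|\psi\|_{L^2(\omega_0)}\qquad(\mu\ge1,\ \psi\in H_\mu). \tag{3}$$

**Backward uniqueness** [3]. If $z\in H^1(0,T;L^2)\cap L^2(0,T;H^2\cap H^1_0)$ satisfies $|\partial_tz-D\Delta z|\le C|z|$ and $z(T)=0$, then $z\equiv0$.

## 2. Formal trajectories

In Sections 2 and 3, $f$ is odd.

### 2.1. Vector fields and flows

Let $\mathcal A$ be the algebra of polynomials in the indeterminates $\partial^\alpha\varphi_i$ ($i\ge1$, $\alpha\in\mathbb N^d$) with coefficients in $C_c^\infty(\omega)$. Constant terms are allowed, so $C_c^\infty(\omega)\subset\mathcal A$. Elements of $\mathcal A$ can be differentiated in $x$ by the Leibniz rule and multiplied by smooth functions. The indeterminates will be replaced by actual functions in Section 4.

For a subspace $U\subset\mathbb R^n$ put $E_U=\mathcal A\otimes U$, and let $E=\mathcal A^n$. The operator $L=D\Delta+A$ acts on $E$. So do the symmetric multilinear forms associated with the $Q_j$, which we write $Q_j(v_1,\dots,v_j)$.

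A *formal vector field* is a formal sum $X=\sum_{j\ge0}X_j$, where $X_j$ is the diagonal of a symmetric real $j$-linear map $E^j\to E$. These fields form a Lie algebra for the bracket $[X,Y]=Y'X-X'Y$. Let $\mathcal L$ be the real Lie subalgebra generated by
$$F=L+\sum_{j\ge2}Q_j$$
and by the constant fields $u\in E_{U_0}$. Put
$$\mathcal T=\{X(0):X\in\mathcal L\}\subset E.$$
This is a vector space containing $E_{U_0}$. Since $[X,F](0)=LX(0)$, we have $L\mathcal T\subset\mathcal T$.

Let $\varepsilon$ be a formal variable and let $\mathcal E=\varepsilon E[[\varepsilon]]$. In Sections 2 and 3, $O(\varepsilon^k)$ means divisible by $\varepsilon^k$. Every $Z\in\varepsilon\mathcal L[[\varepsilon]]$ defines a map $\mathcal E\to\mathcal E$, and $Z(y)-Z(\tilde y)=O(\varepsilon^{k+1})$ whenever $y-\tilde y=O(\varepsilon^k)$. Hence the problem
$$\partial_sY=Z(Y),\qquad Y(0)=y\in\mathcal E$$
has a unique solution, found order by order, with coefficients polynomial in $s$. Write $e^Z(y)=Y(1)$. The same recursion gives
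$$
\begin{aligned}
y-\tilde y=O(\varepsilon^k)&\ \Longrightarrow\ e^Z(y)-e^Z(\tilde y)=y-\tilde y+O(\varepsilon^{k+1}),\\
Z(0)=O(\varepsilon^k)&\ \Longrightarrow\ e^Z(0)=Z(0)+O(\varepsilon^{k+1}).
\end{aligned}\tag{4}
$$

Composition of a formal map $\theta$ with $e^Z$ is given by the exponential of the linear operator $\theta\mapsto\theta'Z$. The Baker–Campbell–Hausdorff formula therefore applies, with finitely many terms at each order in $\varepsilon$. In particular, $\Gamma=\{e^Z:Z\in\varepsilon\mathcal L[[\varepsilon]]\}$ is a group. Let $\mathcal O=\{g(0):g\in\Gamma\}$ be the orbit of $0$.

For $a\in\mathcal A[\varepsilon]^p$ and $y\in E[[\varepsilon]]$, let $y|_a$ be the result of substituting $a_i$ for $\varphi_i$ when $i\le p$, and $0$ for the other $\varphi_i$.

**Lemma 1.** *Let $k\ge1$ and $v\in E$.*

1. *If $y,\tilde y\in\mathcal O$ and $y-\tilde y=\varepsilon^kv+O(\varepsilon^{k+1})$, then $v\in\mathcal T$.*
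2. *If $y\in\mathcal O$ and $v\in\mathcal T$, then $\mathcal O$ contains a point $y+\varepsilon^kv+O(\varepsilon^{k+1})$.*
3. *$\mathcal O$ is stable under $y\mapsto y|_a$, and under $\varepsilon\mapsto c\varepsilon$ for $c\in\mathbb R$.*

*Proof.* 1. Write $\tilde y=g(0)$ and $g^{-1}(y)=e^Z(0)$. The first line of (4) gives $e^Z(0)=\varepsilon^kv+O(\varepsilon^{k+1})$. By the second line, $Z(0)$ has the same expansion. All coefficients of $Z(0)$ lie in $\mathcal T$.

2. Take $e^{\varepsilon^kX}(y)$, where $X\in\mathcal L$ and $X(0)=v$.

3. The substitution $\sigma y=y|_a$ is $\mathbb R[[\varepsilon]]$-linear and commutes with products and derivatives. Hence $\sigma\circ F=F\circ\sigma$. Also $\sigma E_{U_0}\subset E_{U_0}[\varepsilon]$. Related vector fields have related brackets, so for each $Z\in\varepsilon\mathcal L[[\varepsilon]]$ there is $\tilde Z\in\varepsilon\mathcal L[[\varepsilon]]$ with $\sigma\circ Z=\tilde Z\circ\sigma$. Then $\sigma e^Z(0)=e^{\tilde Z}(0)$. Finally, $\varepsilon\mapsto c\varepsilon$ maps $\varepsilon\mathcal L[[\varepsilon]]$ into itself. ∎

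### 2.2. Forward motions suffice

Let $S\subset\Gamma$ be the semigroup, with identity, generated by the maps
$$e^{c\varepsilon^a(F+\varepsilon^bu)},\qquad c>0,\quad a,b\in\{1,2,\dots\},\quad u\in E_{U_0}. \tag{5}$$
Such a map represents the use of the control $\varepsilon^bu$ during the positive time $c\varepsilon^a$.

**Lemma 2.** *For every $v\in\mathcal T$ there are $g\in S$ and $k\ge1$ with $g(0)=\varepsilon^kv+O(\varepsilon^{k+1})$.*

*Proof.* Let $G$ be the group generated by $S$. Let $\mathcal L'$ be the set of $X\in\mathcal L$ for which $G$ contains some $e^Z$ with $Z=\varepsilon^kX+O(\varepsilon^{k+1})$, $k\geq 1$.

The generators (5) are preserved by $\varepsilon\mapsto c\varepsilon^j$ for $c>0$ and $j\ge1$. We may therefore multiply $X$ by a positive scalar, and arrange that two given elements of $\mathcal L'$ have the same $k$. Taking inverses, products and commutators in $G$ then shows that $\mathcal L'$ is a Lie algebra. It contains $F$. It also contains each $u\in E_{U_0}$, as one sees from $e^{\varepsilon(F+\varepsilon u)}e^{-\varepsilon F}$. Thus $\mathcal L'=\mathcal L$, and by (4) the lemma holds with $G$ in place of $S$.

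It remains to show that $G(0)=S(0)$ modulo $\varepsilon^M$, for every $M$. Put $\bar g(y)=-g(-y)$. Since $F$ is odd, this operation replaces $u$ by $-u$ in (5). It therefore preserves both $S$ and $S^{-1}$. If $g(0)=O(\varepsilon^j)$, then (4) gives
$$\bar g(g(0))=\bar g(0)+g(0)+O(\varepsilon^{j+1})=O(\varepsilon^{j+1}).$$

Iterating, for each $g\in S$ we find $g'\in S$ with $g'(g(0))=O(\varepsilon^M)$. This means that $g(0)\equiv(g')^{-1}(0)$ modulo $\varepsilon^M$. The same argument applies to $S^{-1}$, so $S(0)$ and $S^{-1}(0)$ have the same image in $\mathcal E$ modulo $\varepsilon^M$. This image contains $0$ and is invariant under $S$ and under $S^{-1}$. Hence it contains the image of $G(0)$. ∎

## 3. Computing the Lie brackets

Let the columns of a matrix $B$ form a basis of a subspace $U$. Define the $n\times p$ polynomial matrix, with $p=n\dim U$,
$$K_U(s)=\big[B,\ (A+sD)B,\ \dots,\ (A+sD)^{n-1}B\big].$$
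Its range is $\mathcal K_{-s}(U)$. Moreover $K_U(\Delta)\mathcal A^p=\sum_{j<n}L^jE_U$.

**Proposition 3.** *Let $U$ be regular with $E_U\subset\mathcal T$, and put $W=\langle U\rangle$. Let $m\ge2$, and suppose that $Q_j(W)\subset U$ for $2\le j<m$. Then $a\,Q_m(w)\in\mathcal T$ for all $a\in\mathcal A$ and $w\in W$.*

*Proof.* Put $R=K_U(\Delta)$ and $V=R\mathcal A^p$. Then
$$E_U\subset V\subset E_W\cap\mathcal T.$$
The Cayley–Hamilton theorem over $\mathbb R[\Delta]$ gives $LV\subset V$. By hypothesis and polarization, $Q_j(V,\dots,V)\subset V$ for $2\le j<m$.

By regularity, $K_U(s)$ maps onto $W$ for some $s$. Cramer's rule gives a monic polynomial $\kappa$, of degree $N\geq0$, and a polynomial matrix $M$ such that $K_U(s)M(s)=\kappa(s)\mathrm{Id}_W$. Thus
$$\kappa(\Delta)z=RM(\Delta)z\in V\qquad(z\in E_W). \tag{6}$$

For $\chi\in C_c^\infty(\omega)$, let $\mathcal A_\chi$ consist of the elements of $\mathcal A$ whose coefficients are supported in $\{\chi=1\}$. This space is stable under differentiation and under multiplication by smooth functions. Every finite subset of $\mathcal A$ lies in some $\mathcal A_\chi$.

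Consider the statement

> $(C_j)$ For every $v\in V$, the orbit $\mathcal O$ contains a point $\varepsilon v+O(\varepsilon^{j+1})$.

Statement $(C_1)$ holds by Lemma 1(2). Fix $2\le j\le m$ and assume $(C_{j-1})$. We shall prove $(C_j)$ together with
$$Q_j(E_W,\dots,E_W)\subset\mathcal T. \tag{7}$$
The case $j=m$ of (7) proves the proposition, because $aQ_m(w)=Q_m(aw,\chi w,\dots,\chi w)$ for $a\in\mathcal A_\chi$.

**Step 1: the curvature of the orbit.** For $v\in V$, choose a point $\varepsilon v+\varepsilon^jq+O(\varepsilon^{j+1})$ of $\mathcal O$, and let $\Phi(v)$ be the class of $q$ in $E/\mathcal T$. By Lemma 1(1), this class does not depend on the choice. Rescaling $\varepsilon$ gives $\Phi(cv)=c^j\Phi(v)$.

Given $\chi$, apply $(C_{j-1})$ to $R(\chi\varphi)$, where $\varphi=(\varphi_1,\dots,\varphi_p)$. We obtain a point
$$y=\varepsilon R(\chi\varphi)+\varepsilon^jq+\varepsilon^{j+1}q_1+O(\varepsilon^{j+2})\in\mathcal O. \tag{8}$$
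By Lemma 1(3),
$$\Phi(Ra)=q|_a\pmod{\mathcal T}\qquad(a\in\mathcal A_\chi^p). \tag{9}$$
So $\Phi$ is a homogeneous polynomial of degree $j$ on each finite-dimensional subspace of $V$. It is therefore the diagonal of a symmetric $j$-linear map, written $\Phi(v_1,\dots,v_j)$.

Call a multilinear map with values in $E/\mathcal T$ *local* if it is the class of a multilinear differential operator of finite order with smooth coefficients. Polarizing the part of degree $j$ in (9) shows that $\Phi(Ra_1,\dots,Ra_j)$ is local in $a_1,\dots,a_j\in\mathcal A_\chi^p$.

**Step 2: the homological equation.** The operator $L$ acts on $E/\mathcal T$. We claim that
$$\Phi'(v)Lv-L\Phi(v)=Q_j(v)\quad\text{in }E/\mathcal T\qquad(v\in V). \tag{10}$$

The field $F_<=L+\sum_{2\le i<j}Q_i$ preserves $V$. Its formal flow, defined as in Section 2, thus satisfies $e^{\varepsilon F_<}(\varepsilon v)=\varepsilon\tilde v$, with
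$$\tilde v=v+\varepsilon Lv+\cdots\in V[[\varepsilon]].$$
Choose $\tilde a=a+\varepsilon a'+\cdots\in\mathcal A[\varepsilon]^p$ with $R\tilde a=\tilde v+O(\varepsilon^{j+1})$. In particular, $Ra=v$ and $Ra'=Lv$. Choose $\chi$ so that all coefficients of $\tilde a$ lie in $\mathcal A_\chi^p$, and take $y$ as in (8).

The following two points belong to $\mathcal O$:
$$
\begin{aligned}
y|_{\tilde a}&=\varepsilon\tilde v+\varepsilon^jq|_a+\varepsilon^{j+1}\Big(q_1|_a+\tfrac{d}{ds}\big(q|_{a+sa'}\big)_{s=0}\Big)+O(\varepsilon^{j+2}),\\
e^{\varepsilon F}(y|_a)&=\varepsilon\tilde v+\varepsilon^jq|_a+\varepsilon^{j+1}\Big(q_1|_a+L(q|_a)+Q_j(v)\Big)+O(\varepsilon^{j+2}).
\end{aligned}
$$
To check the second expansion, let $Y(s)$ be the flow of $\varepsilon F$ from $y|_a$, and let $Y_0(s)$ be the flow of $\varepsilon F_<$ from $\varepsilon v$. Then $Y-Y_0=\varepsilon^jq|_a+O(\varepsilon^{j+1})$, and so
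$$\partial_s(Y-Y_0)=\varepsilon\big(F(Y)-F(Y_0)\big)+\varepsilon(F-F_<)(Y_0)=\varepsilon^{j+1}\big(L(q|_a)+Q_j(v)\big)+O(\varepsilon^{j+2}).$$
Lemma 1(1), applied to the two points, gives (10) in view of (9).

For $z_i\in\mathcal A_\chi\otimes W$, with $\chi$ now arbitrary, put
$$\Psi(z_1,\dots,z_j)=\Phi(\kappa(\Delta)z_1,\dots,\kappa(\Delta)z_j).$$
By (6), $\Psi$ is well defined and local. Polarizing (10) gives, in $E/\mathcal T$,
$$
\sum_{i=1}^j\Psi(z_1,\dots,Lz_i,\dots,z_j)-L\Psi(z_1,\dots,z_j)=Q_j(\kappa(\Delta)z_1,\dots,\kappa(\Delta)z_j). \tag{11}
$$

**Step 3: principal parts.** Let $H=\{\xi\in\mathbb R^j:\sum_i\xi_i=0\}$, and let $x_1$ be the first space coordinate. For a local map $\Theta$ and $\xi\in H$, consider
$$\Theta(e^{\xi_1x_1}z_1,\dots,e^{\xi_jx_1}z_j).$$
The exponentials cancel. The expression is therefore a polynomial in $\xi\in H$ with coefficients in $E/\mathcal T$, and its degree is bounded independently of $z=(z_1,\dots,z_j)$.

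If $\Theta\ne0$, let $\nu\ge0$ be the largest degree that occurs. Call the homogeneous part of degree $\nu$ the *principal part* $\Theta^\sharp(\xi;z)$. It is multilinear in $z$ and is not identically zero.

We have $\kappa(\Delta)(e^{\xi_ix_1}z_i)=e^{\xi_ix_1}(\xi_i^{2N}z_i+\text{lower powers of }\xi_i)$, and $\prod_i\xi_i$ does not vanish identically on $H$. Consequently:

> $(*)$ If $\Theta$ is local and nonzero, then $\Theta(\kappa(\Delta)\,\cdot\,,\dots,\kappa(\Delta)\,\cdot\,)$ is nonzero, with principal part $\prod_i\xi_i^{2N}\,\Theta^\sharp$.

**Step 4: the curvature vanishes.** Suppose that $\Psi\ne0$. The space $W$ is spanned by eigenvectors of $D$. By multilinearity, we can choose $z$ such that $\Psi^\sharp(\cdot\,;z)\ne0$ and $Dz_i=\beta_iz_i$, with all $\beta_i>0$. We have
$$L(e^{\xi_ix_1}z_i)=e^{\xi_ix_1}\big(\xi_i^2Dz_i+2\xi_iD\partial_{x_1}z_i+Lz_i\big),$$
whereas applying $L$ to the value of $\Psi$ does not raise the degree in $\xi$. So the left side of (11) is nonzero, and its principal part at $z$ is $(\sum_i\beta_i\xi_i^2)\Psi^\sharp(\xi;z)$.

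The right side of (11) is then nonzero too. Since $f$ is odd, $Q_2=0$, and therefore $j\ge3$. As $Q_j$ contains no derivatives, it is its own principal part. Equating principal parts and using $(*)$, we get
$$\Big(\sum_i\beta_i\xi_i^2\Big)\Psi^\sharp(\xi;z)=\prod_i\xi_i^{2N}\;Q_j(z_1,\dots,z_j)\quad\text{in }E/\mathcal T\qquad(\xi\in H).$$

The left side is a nonzero polynomial, so the class of $Q_j(z_1,\dots,z_j)$ is nonzero. Apply a real linear functional equal to $1$ on this class. We find that $\sum_i\beta_i\xi_i^2$ divides $\prod_i\xi_i^{2N}$ in the ring of real polynomials on $H$. But $\dim H\ge2$, so this positive definite quadratic form is irreducible over $\mathbb R$ and cannot divide a product of nonzero linear forms. This contradiction proves that $\Psi=0$.

Now (11) and $(*)$ give $Q_j=0$ modulo $\mathcal T$ on $(\mathcal A_\chi\otimes W)^j$. Since $\chi$ is arbitrary, (7) follows.

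Finally,
$$\Phi(R\kappa(\Delta)a_1,\dots,R\kappa(\Delta)a_j)=\Psi(Ra_1,\dots,Ra_j)=0.$$
Applying $(*)$ to $\Phi(R\,\cdot\,,\dots,R\,\cdot\,)$ gives $\Phi=0$ on $V$. Lemma 1(2) then yields $(C_j)$, which completes the induction. ∎

Applying Proposition 3 successively to $U_0,\dots,U_{r-1}$ gives the following.

**Corollary 4.** *For a regular odd system, $E_{U_*}\subset\mathcal T$.*

## 4. Exact null controllability

Until Section 4.3, assume the hypotheses of Theorem B(2). Fix $\chi\in C_c^\infty(\omega)$ with $\chi\ge0$ and $\chi=1$ on a ball $\omega_0$. From now on $R=K_{U_*}(\Delta)$, and $\varepsilon$ is a small positive real number.

All semigroups carry Dirichlet conditions. We use the standard facts that $e^{tD\Delta}$ is a contraction on $L^\infty$ and that
$$\|e^{tL}\|_{L^\infty\to L^\infty}\le C,\qquad \|e^{tL}\|_{L^2\to L^\infty}\le Ct^{-d/4}\qquad(0<t\le1).$$

### 4.1. Impulses

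**Lemma 5.** *There are integers $k,b\ge1$, a compact set $\Sigma\subset\omega$, a constant $C$, and times $t_\varepsilon\le C\varepsilon$ with the following property. Let $\varepsilon$ be sufficiently small, let $\|y^0\|\le\varepsilon^k$, and let $\varphi\in C^\infty(\omega)^p$ satisfy $\|\varphi\|_{C^b(\Sigma)}\le1$. Then $\|R(\chi\varphi)\|\le C$, and there is a control on $[0,t_\varepsilon]$ such that $\|h\|,\|y\|\le C\varepsilon$ and*
$$\big\|y(t_\varepsilon)-e^{t_\varepsilon D\Delta}y^0-\varepsilon^kR(\chi\varphi)\big\|\le C\varepsilon^{k+1}.$$

*Proof.* First regard $\varphi$ as a tuple of indeterminates. By Corollary 4 and $L\mathcal T\subset\mathcal T$, we have $R(\chi\varphi)\in\mathcal T$. Lemma 2 gives a finite composition of maps $e^{c_i\varepsilon^{a_i}(F+\varepsilon^{b_i}u_i)}$ that sends $0$ to $\varepsilon^kR(\chi\varphi)+O(\varepsilon^{k+1})$.

Let $Y_i(s)$, $0\le s\le1$, be the successive pieces of the formal trajectory, truncated after order $\varepsilon^k$. Their endpoints match. The first piece starts at $0$, and the last ends at $\varepsilon^kR(\chi\varphi)$.

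Only finitely many elements of $\mathcal A$ occur in $u_i$, $Y_i$ and $\Delta Y_i$. Choose $\Sigma$ to contain the supports of their coefficients, and $b$ to bound the orders of the derivatives of $\varphi$ in them. Now substitute the given functions $\varphi$, set any other indeterminates to $0$, and let $\varepsilon$ be real. Since $\|Y_i\|\le C\varepsilon$, Taylor's formula gives
$$\big\|\partial_sY_i-c_i\varepsilon^{a_i}\big(D\Delta Y_i+f(Y_i)+\varepsilon^{b_i}u_i\big)\big\|\le C\varepsilon^{k+1},$$
uniformly in $\varphi$.

Run the $i$-th piece during the time $c_i\varepsilon^{a_i}$, with $h=\varepsilon^{b_i}u_i$, and put $t_\varepsilon=\sum_ic_i\varepsilon^{a_i}$. The concatenation $Y$ is continuous and supported in $\Sigma$. It satisfies
$$\partial_tY-D\Delta Y=f(Y)+h+\gamma,\qquad\int_0^{t_\varepsilon}\|\gamma(t)\|\,dt\le C\varepsilon^{k+1}.$$
For the true solution $y$ with the same control,
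$$y(t)-Y(t)=e^{tD\Delta}y^0+\int_0^te^{(t-s)D\Delta}\big(f(y)-f(Y)-\gamma\big)\,ds .$$
By Gronwall's lemma and continuation, $y$ exists on $[0,t_\varepsilon]$ and $\|y-Y\|\le C\varepsilon^k$. Since $t_\varepsilon\le C\varepsilon$, the integral term is then at most $C\varepsilon^{k+1}$. ∎

Let $\Pi_\mu$ be the orthogonal projection onto $H_\mu$, acting componentwise.

**Lemma 6.** *There is $C_1>0$ such that, for all $\mu\ge1$ and $z\in L^\infty(\Omega)^n$, there is $\psi\in H_\mu^p$ with*
$$\Pi_\mu\big(z+R(\chi\psi)\big)=0,\qquad\|\psi\|_{C^b(\Sigma)}\le e^{C_1\mu}\|z\|.$$

*Proof.* By (K), the polynomial $\det(K_{U_*}K_{U_*}^{\mathsf T})$ is positive at every $-\lambda_l$. Since $\lambda_l\to\infty$, it is bounded below on these points by a positive constant. Hence $K_{U_*}(-\lambda_l)$ has a right inverse of norm at most $C(1+\lambda_l)^C$. Solving mode by mode gives $\zeta\in H_\mu^p$ with
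$$R\zeta=-\Pi_\mu z,\qquad\|\zeta\|_{L^2}\le C\mu^C\|z\|.$$

By (3), the symmetric operator $\psi\mapsto\Pi_\mu(\chi\psi)$ on $H_\mu$ is bounded below by $e^{-C\mu}$. So we can solve $\Pi_\mu(\chi\psi)=\zeta$ with $\|\psi\|_{L^2}\le e^{C\mu}\|\zeta\|_{L^2}$.

As $\chi\psi$ is smooth and compactly supported, $\Pi_\mu R(\chi\psi)=R\Pi_\mu(\chi\psi)=-\Pi_\mu z$. Interior elliptic regularity gives $\|\psi\|_{C^b(\Sigma)}\le C\mu^C\|\psi\|_{L^2}$. ∎

### 4.2. Proof of Theorem B(2)

**Proposition 7.** *There are $C_2>0$ and $\eta,\delta_*\in(0,1)$ with the following property. If $0<\delta\le\delta_*$ and $\|y^0\|\le\delta$, there is a control on an interval $[0,\tau]$ such that*
$$\tau\le\frac{C_2}{\log(1/\delta)},\qquad\|y(\tau)\|\le\delta^{1+\eta},\qquad\|y\|,\|h\|\le\delta^\eta .$$

*Proof.* Define $\varepsilon$ by $\delta=\varepsilon^{k+1/2}$. Put $\ell=\log(1/\varepsilon)$ and $\mu=\ell/(2C_1)$. Apply Lemma 6 to $z=e^{t_\varepsilon D\Delta}y^0$. It gives $\psi$ with
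$$\|\psi\|_{C^b(\Sigma)}\le\varepsilon^{-1/2}\delta=\varepsilon^k.$$
Apply Lemma 5 with $\varphi=\varepsilon^{-k}\psi$. With $z_1=z+R(\chi\psi)$, we obtain
$$\|y(t_\varepsilon)-z_1\|\le C\varepsilon^{k+1},\qquad\|z_1\|\le C\varepsilon^k,\qquad\Pi_\mu z_1=0 .$$

Put $d_*=\min_id_i$, and switch off the control during the time
$$\sigma=\frac{4\ell}{d_*\mu^2}=\frac{16C_1^2}{d_*\ell}\le1 .$$
During this time the solution stays $O(\varepsilon^k)$, so $f(y)-Ay=O(\varepsilon^{2k})$. Duhamel's formula gives
$$\|y(t_\varepsilon+\sigma)-e^{\sigma L}z_1\|\le C\varepsilon^{k+1}.$$

The Euclidean operator norm of $e^{t(A-\lambda D)}$ is at most $Ce^{-d_*\lambda t}$ for $\lambda\ge0$ and $0\le t\le1$. Using this on the first half of the interval and smoothing on the second half, we get
$$\|e^{\sigma L}z_1\|\le C\sigma^{-d/4}e^{-d_*\mu^2\sigma/2}\|z_1\|_{L^2}\le C\ell^{d/4}\varepsilon^{k+2}.$$

Thus $\tau=t_\varepsilon+\sigma$ satisfies $\tau\le C/\ell$ and
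$$\|y(\tau)\|\le C\varepsilon^{k+1}=C\delta^{1+1/(2k+1)}.$$
Throughout, $\|y\|,\|h\|\le C\varepsilon$. Take $\eta=1/(2k+2)$ and $\delta_*$ small. ∎

To prove Theorem B(2), let $0<\delta_0=\|y^0\|\le\delta_*$. Apply Proposition 7 repeatedly, with $\delta_{j+1}=\delta_j^{1+\eta}$. The total time is
$$T_\infty\le\frac{C_2(1+1/\eta)}{\log(1/\delta_0)}.$$
If $\delta_0\le e^{-C/T}$ with $C$ large, then $\delta_0\le\delta_*$ and $T_\infty\le T$.

On the $j$-th interval, the state and the control are bounded by $\delta_j^\eta$, which decreases to $0$. So the concatenated control is bounded by $\delta_0^\eta$, and $y(T_\infty)=0$. Extend $y$ and $h$ by zero up to time $T$. ∎

### 4.3. Proof of Theorem C

Let $C_2,\eta,\delta_*$ be the constants of Proposition 7 for the nonlinearity $P$. The function $z=\Lambda_\rho^{-1}y$ solves (1) with nonlinearity $f^\rho=\Lambda_\rho^{-1}\circ f\circ\Lambda_\rho$ and with the $U_0$-valued control $\Lambda_\rho^{-1}h$.

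Suppose that $\|z(0)\|\le\delta\le\delta_*$ and $\rho\le\delta^2$. Use the control that Proposition 7 provides for $P$, and let $z^P$ be the corresponding solution for $P$. By (2) and Gronwall's lemma, $\|z-z^P\|\le C\delta^2$ as long as $|z|\le1$. After decreasing $\delta_*$, a continuation argument gives
$$\|z\|\le1,\qquad\|\Lambda_\rho^{-1}h\|\le1,\qquad\|z(\tau)\|\le\delta^{1+\eta/2}. \tag{12}$$
If $f=P$, then (2) forces $P^\rho=P$ for all $\rho>0$, and (12) holds with no restriction on $\rho$.

Let $y^0\neq0$, $w=\max_iw_i$ and $\theta=\eta/(2+4w)$. For a large constant $C_3$, define
$$\delta_0=e^{-C_3/T},\qquad\rho_0=[y^0]/\delta_0,\qquad\delta_{j+1}=\delta_j^{1+\theta},\qquad\rho_{j+1}=\rho_j\delta_j^{2\theta}.$$
Then $\|\Lambda_{\rho_0}^{-1}y^0\|\le\delta_0\le\delta_*$. The ratio $\rho_j/\delta_j^2$ does not depend on $j$, and it is at most $1$ if $[y^0]\le e^{-3C_3/T}$. This last condition is not needed when $f=P$.

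If $\|\Lambda_{\rho_j}^{-1}y(t_j)\|\le\delta_j$, one application of (12) leads to a time $t_{j+1}$ with
$$\|\Lambda_{\rho_{j+1}}^{-1}y(t_{j+1})\|\le\delta_j^{1+\eta/2-2\theta w}=\delta_{j+1}.$$
On $[t_j,t_{j+1}]$ we have $[y],[h]\le\rho_j$, and $\rho_j$ decreases to $0$. The total time is at most $C_2(1+1/\theta)T/C_3\le T$. We conclude as before, with $[y],[h]\le\rho_0=e^{C_3/T}[y^0]$. ∎

## 5. Proof of Theorem A

**Sufficiency.** Suppose that all $N_i$ are odd. There are smooth functions $c_{ij}$ such that
$$f_i(y)=f_i(y_{i-1}e_{i-1})+\sum_{j\ge i}c_{ij}(y)\,y_j, \tag{13}$$
where the first term is omitted for $i=1$. The weights are nondecreasing and satisfy $w_i=N_iw_{i-1}$. Hence (2) holds with the odd polynomial map
$$P_i(y)=a_iy_{i-1}^{N_i}+\sum_{j\ge i,\ w_j=w_i}c_{ij}(0)\,y_j,$$
again without the first term for $i=1$.

Split $\{1,\dots,n\}$ into the maximal intervals $I_0,\dots,I_r$ on which $w_i$ is constant, and let $i_l=\min I_l$. The matrix $P'(0)-\lambda D$ is block diagonal for this splitting. Each block has nonzero entries on its subdiagonal and zero entries below it, so its first basis vector is cyclic.

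For $U_l=\operatorname{span}(e_{i_0},\dots,e_{i_l})$ and every $\lambda$, it follows that
$$\mathcal K_\lambda(U_l)=\langle U_l\rangle=\operatorname{span}\{e_i:i\in I_0\cup\dots\cup I_l\}.$$
For $l<r$, the nonlinear part of $P$ on this space equals $a_iy_{i-1}^{N_i}e_i$ modulo $U_l$, where $i=i_{l+1}$. So the $U_l$ are exactly the subspaces of Section 1.2 for $P$. They are regular, and (K) holds.

Theorem C now gives the result, since $[h]=\|h\|$. For the pure chain we have $f=P$, which gives the global statement.

**Necessity.** Suppose that $N_i$ is even. Changing the sign of $y_i$ if necessary, assume that $a_i>0$. Put $z=(y_i,\dots,y_n)$. By (13), on any trajectory with $\|y\|$ small enough,
$$f_i(y)=g+O(|z|),\qquad f_j(y)=O(|z|)\quad(j>i),$$
where $g=f_i(y_{i-1}e_{i-1})\ge0$.

Let $\phi_1>0$ be the first Dirichlet eigenfunction, and take $y^0=\delta\phi_1e_i$ with $\delta>0$. Put
$$I=\int_\Omega y_i^0\phi_1+\int_0^T\!\!\int_\Omega g\phi_1>0.$$
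The heat semigroups are contractions on $L^1(\phi_1dx)$. Gronwall's lemma therefore gives $\int_\Omega|z(t)|\phi_1\le CI$ for $t\le T\le1$, with $C$ independent of $\delta$ and of the control. Testing the $i$-th equation against $\phi_1$ yields
$$\int_\Omega y_i(T)\phi_1\ge(1-CT)I.$$
This is positive for small $T$, so the system is not STLNC. ∎

## 6. Necessity of (K) and the regularity hypothesis

### 6.1. Proof of Theorem B(1)

Put $W=\langle U_*\rangle$. By analyticity, $f(y)-Ay\in U_*$ for all small $y\in W$. Consider small trajectories with $y^0\in C_c^\infty(\Omega)^n$ and $y(T)=0$.

Let $\pi$ be the orthogonal projection onto $W^\perp$. It commutes with $D$, because $D$ is symmetric and preserves $W$. For $z=\pi y$ we have
$$|\partial_tz-D\Delta z|=|\pi(f(y)-f(y-z))|\le C|z|.$$
Backward uniqueness gives $\pi y^0=0$. Hence STLNC forces $W=\mathbb R^n$.

Let $\phi_l$ be an eigenfunction for $\lambda_l$, and put $c(t)=\int_\Omega y(t)\phi_l$. Since $W=\mathbb R^n$,
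$$\dot c-(A-\lambda_lD)c\in U_* .$$
So $c(T)=0$ implies $c(0)\in\mathcal K_{\lambda_l}(U_*)$. As $c(0)$ can be any small vector, (K) follows. ∎

### 6.2. Each of (R1) and (R2) implies regularity

Recall that $\mathcal K_\lambda(U)$ is the smallest $(A-\lambda D)$-invariant subspace containing $U$.

Suppose that $AD=DA$. For large $\lambda$, the restrictions of $A-\lambda D$ to distinct eigenspaces of $D$ have disjoint spectra. The spectral projections of $D$ are then polynomials in $A-\lambda D$, and hence so are $D$ and $A$. Thus every subspace is regular.

For (R2), first note that any subspace $U$ of codimension at most one is regular. Indeed, either $\mathcal K_\lambda(U)=\mathbb R^n$ for some $\lambda$, or $U$ is invariant under every $A-\lambda D$, hence under $A$ and $D$. This covers the $U_i$ with $i\ge1$.

Since $DU_0\subset U_0$, the subspaces $U_0$ and $U'=U_0+AU_0$ have the same $\mathcal K_\lambda(\cdot)$ and the same $\langle\cdot\rangle$. Either $U'=U_0$ is invariant under $A$ and $D$, or $U'$ has codimension at most one. In both cases $U_0$ is regular. ∎

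### 6.3. Regularity cannot be omitted

Take $n=4$, $U_0=\mathbb Re_1$, $D=\operatorname{diag}(1,2,1,1)$, and the odd polynomial map
$$f(y)=\big(0,\ \ y_1,\ \ y_1-3y_4^2(2y_2-y_3),\ \ y_2+y_4^3\big).$$
Here $\langle U_0\rangle=\mathbb R^4$ and $U_*=\operatorname{span}(e_1,e_3,e_4)$. Since $Ae_1=e_2+e_3$, condition (K) holds.

Let $y^0=\psi e_3$ with $0\ne\psi\in C_c^\infty(\Omega)$. For any control, put
$$\zeta=2y_2-y_3-\partial_ty_4=y_2-y_3-\Delta y_4-y_4^3 .$$
The source term of the fourth equation lies in $H^1(0,T;L^2)$ and vanishes at $t=0$. Differentiating that equation in time therefore shows that $\zeta\in H^1(0,T;L^2)\cap L^2(0,T;H^2\cap H_0^1)$. A direct computation gives
$$\partial_t\zeta-\Delta\zeta=3y_4^2\,\zeta,\qquad\zeta(0)=-\psi .$$
If $y(T)=0$, then $\zeta(T)=0$, which contradicts backward uniqueness. So this system satisfies (K) but is not locally null controllable in any time. We do not obtain a characterization for non-regular systems.
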